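# Local Dispersion Separates Chaos from Nonlinear Transforms of Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

A surrogate test based on local dispersion can reject static transforms of linearly correlated noise. It leaves open that the data are a dynamical nonlinear transform of such noise. We exclude this explanation for all transforms with bounded mean-square sensitivity to the driving Gaussian noise. One index, computed from the singular values of k-means clusters, stays bounded for every finite-dimensional chaotic process. It diverges uniformly over these transforms, whatever their spectrum, memory or functional form. This gives a consistent test of determinism with a guaranteed level at every record length and without surrogates. A rank version covers all strictly monotone transforms of Volterra systems of a given order. The critical values are proved to exist but are not computed. We also show that any test needs a record length exponential in the sensitivity.

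## 1. Introduction

A dissipative dynamical system observed at equal time intervals can be written as

$$y_{t+1}=\psi(y_t),\qquad X_t=\varphi(y_t), \tag{1}$$

where the state $y_t$ lies on a compact attractor $\Lambda$ and $\varphi$ is the measurement function. We call $X$ *chaotic* if:

- $\Lambda$ has finite upper box dimension, $\psi$ is Lipschitz and $\varphi$ is Hölder continuous;
- $y_0$ is drawn from an ergodic invariant measure;
- $X$ has positive entropy.

The entropy of a real stationary process is the supremum of the entropy rates of its finite quantizations. No hyperbolicity or mixing is assumed.

Nagarajan [2005] clustered the delay vectors of a record by k-means and summed the products of the local singular values. For deterministic data this total dispersion collapses as the number of clusters grows. Its significance was assessed against the surrogates of Schreiber and Schmitz [1996], and the evidence was numerical. That paper reports false positives for narrow-band noise. It also notes that rejection does not establish determinism, since dynamical nonlinear transforms of correlated noise lie outside the surrogate null hypothesis.

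The latter limitation is common to Fourier-based surrogates [Theiler et al., 1992; Schreiber & Schmitz, 2000], which are exact for circular Gaussian processes [Chan, 1997]. Gaspard and Wang [1993] and Cencini et al. [2000] distinguish chaos from noise by a plateau in the $\varepsilon$-entropy, and the index below is a k-means form of their criterion. They give no bound on false positives over a class of noise models. Recent prediction-based criteria [Choi et al., 2026] are also validated on examples.

Such a bound is not automatic. Coloured noise can show a spurious finite dimension [Osborne & Provenzale, 1989]. Even moving averages, if their innovations are unrestricted, can imitate any ergodic process with probability bounded away from zero [Bickel & Bühlmann, 1996].

We prove a bound for nonlinear systems driven by Gaussian noise of arbitrary spectrum. We know of no earlier test of determinism with a proven level over such a class. The proof identifies all limits of these systems and shows that each ergodic component of a limit is either quasi-periodic or infinite-dimensional. The strategy of examining ergodic components of limit laws follows the general theory of testing for stationary processes [Ryabko, 2019].

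Section 2 introduces the null hypotheses and Section 3 the index. The main results are in Section 4. Appendix A lists the published results that are used, and Appendix B proves Proposition 1.

## 2. Noise-driven processes

### 2.1 Sensitivity to the driving noise

Let $H$ be a separable real Hilbert space. Let $W(e)$, $e\in H$, be centred jointly Gaussian variables with covariance $\langle e,e'\rangle$ that generate the probability space. An orthogonal operator $R$ on $H$ defines a measure-preserving shift $T$ through $W(e)\circ T=W(Re)$. Every centred stationary Gaussian process has the form $W(R^te)$.

A *noise-driven process* is $X_t=F\circ T^t$ with $F\in L^2$. Let $\mathcal P_p$ be the $L^2$-closure of the polynomials in $W$ of degree at most $p$, and let $\Pi_p$ be the projection onto it. The *sensitivity* of $F$ is

$$S(F)=\mathbb E\|DF\|_H^2=\sum_{p\ge0}\|F-\Pi_pF\|_2^2, \tag{2}$$

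where $D$ is the Malliavin derivative. For white driving noise $(\epsilon_i)$ it equals $\sum_i\mathbb E(\partial F/\partial\epsilon_i)^2$. The term $p=0$ shows that $\operatorname{Var}F\le S(F)$.

### 2.2 Null hypotheses

*a. Bounded sensitivity.* The class $\mathcal N(K)$ consists of all noise-driven processes with $S(F)\le K$, for all $H$ and $R$. Some members are listed below. Here $Z$ is any stationary Gaussian process of variance $v$, however narrow its band.

| Process | Sensitivity |
|---|---|
| $f(Z_t)$, with $f$ not necessarily monotone | $v\,\mathbb E f'(Z_0)^2$ |
| $\sum_i a_i f(\epsilon_{t-i})$, with $\mathbb Ef(\epsilon_0)=0$ | $\mathbb Ef'(\epsilon_0)^2\sum_i a_i^2$ |
| Volterra system of order $p$, that is, $F\in\mathcal P_p$ | at most $p\operatorname{Var}F$ |
| $X_t=f(X_{t-1},Z_t)$, with Lipschitz constants $a<1$ and $b$ in the two arguments | at most $b^2v/(1-a)^2$ |

*b. Monotone transforms of Volterra systems.* The class $\mathcal V(p)$ consists of all $X_t=h(Z_t)$ with $h$ strictly monotone and

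$$Z_{t+1}-Z_t=F\circ T^t,\qquad F\in\mathcal P_p.$$

There is no restriction on $h$ beyond strict monotonicity, and none on the kernels or their scale. The class $\mathcal V(1)$ already contains the null hypothesis of amplitude-adjusted surrogates, as well as fractional Brownian motion.

### 2.3 Limits and ergodic components

We say that stationary laws *converge* if every finite-dimensional marginal converges in the quadratic Wasserstein distance.

**Proposition 1.** *Let $X^j_t=F_j\circ T_j^t$, with $\sup_j\|F_j\|_2<\infty$ and $S(F_j)\le K$. A subsequence converges to a noise-driven process with $S(F)\le K$. If every $F_j$ is in $\mathcal P_p$, then $F\in\mathcal P_p$.*

The limit may be driven by more Gaussian channels than the original systems, because a nonlinear function of noise can itself become Gaussian.

The next result is a nonlinear counterpart of the fact that Gaussian processes have entropy zero or infinity [de la Rue, 1993].

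**Proposition 2.** *Let $X_t=F\circ T^t$ with $S(F)<\infty$.*

*(a) Almost every ergodic component of $X$ either has zero entropy or has, for every $r$, an $r$-dimensional marginal that is not singular with respect to Lebesgue measure.*

*(b) Suppose $F\in\mathcal P_p$. Then either $X$ has zero entropy, or for all $r,\ell\ge1$ there are times $t_1,\dots,t_r\in\ell\mathbb Z$ at which almost every component has an absolutely continuous marginal.*

*Proof.* Write $H=H_a\oplus H_c$, where $H_a$ is spanned by the finite-dimensional invariant subspaces of $R$. The Gaussian system is then a product $(\Omega_a,P_a,T_a)\times(\Omega_c,P_c,T_c)$.

The map $T_a$ is a product of planar rotations and sign changes. Its ergodic components $\rho$ are therefore rotations of compact groups and have zero entropy. The map $T_c$ is weakly mixing (A4). Hence the ergodic components of $X$ are its laws under the measures $\rho\times P_c$.

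Let $G_t$ be the projection of $DX_t$ onto $H_c$, so that $G_t(\omega)=R^tG_0(T^t\omega)$. Fix $\ell$, and let $V(\omega)$ be the closed span of $\{G_t(\omega):t\in\ell\mathbb Z\}$. Then $V(T^\ell\omega)=R^{-\ell}V(\omega)$. For finite $n\ge1$, the operator

$$Q_n=\mathbb E\big[\mathbf 1\{\dim V=n\}\,\mathrm{proj}_V\big]$$

is thus positive, has trace $n\Pr(\dim V=n)$, and commutes with $R^\ell$. If $Q_n\neq0$, one of its eigenspaces is a nonzero finite-dimensional $R^\ell$-invariant subspace of $H_c$. The sum of its images under $I,R,\dots,R^{\ell-1}$ is $R$-invariant, which contradicts the definition of $H_c$. So almost surely $V$ is either zero or infinite-dimensional.

(a) Take $\ell=1$ and a typical $\rho$. If $G_0=0$ almost surely under $\rho\times P_c$, then $F$ depends only on $\omega_a$, and the component has zero entropy. Otherwise $V$ is infinite-dimensional with positive probability. For each $r$, some $G_{t_1},\dots,G_{t_r}$ then have a positive Gram determinant with positive probability. Apply the Bouleau–Hirsch theorem (A3) for fixed $\omega_a$, and integrate over $\rho$. This shows that the law of $(X_{t_1},\dots,X_{t_r})$ has a nonzero absolutely continuous part.

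(b) Now $\|G_0\|^2$ and all Gram determinants are polynomials in $W$, so each vanishes with probability zero or one (A1). If $G_0=0$ almost surely, $X$ has zero entropy. Otherwise some Gram determinant at $r$ times in $\ell\mathbb Z$ is almost surely positive, and (A3) gives absolute continuity in almost every component. ∎

## 3. Local dispersion by phase space partitioning

### 3.1 The collapse index

For a record $x_1,\dots,x_N$ and a *depth* $m\le N$, the index is obtained as follows.

*Step 1.* Extend the record periodically, and form the $N$ delay vectors $(x_t,\dots,x_{t+d-1})$.

*Step 2.* Partition them into at most $n$ clusters. Subtract the mean row from each local trajectory matrix, and let $\lambda^i_1,\dots,\lambda^i_d$ be the singular values of the $i$th matrix.

*Step 3.* Define the dispersion as the optimal k-means cost per coordinate,

$$\Delta(d,n)=\min_{\text{partitions}}\frac1{Nd}\sum_{i}\sum_{k=1}^d(\lambda^i_k)^2. \tag{3}$$

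*Step 4.* Let $\kappa_m$ be the least positive integer $C$ for which

$$\Delta(d,n)\le C^d\,n^{-1/C}\qquad(1\le d,n\le m), \tag{A}$$

$$\Delta\big(d,\lfloor2^{d/C}\rfloor\big)\ge 1/C\qquad(1\le d\le m). \tag{B}$$

Set $\kappa_m=\infty$ if there is no such integer.

Both conditions weaken as $C$ increases, and $\kappa_m$ is nondecreasing in $m$. We write $\kappa_m^{\rm rank}$ for the index of the normalized ranks $u_t=\operatorname{rank}(x_t)/N$, with ties broken by time.

Condition (A) expresses volume collapse. Condition (B) requires the number of clusters to grow exponentially with $d$. It is needed because a sinusoid with Gaussian coefficients is noise-driven and also collapses.

We sum squared singular values because their product can collapse for noise. For example, $X_t=(\epsilon_t-\max(\epsilon_{t-1},\epsilon_{t+1}))_+$ belongs to $\mathcal N(1)$ and never has two consecutive nonzero values. For every $d\ge2$ its delay vectors lie on coordinate hyperplanes, and a cluster within one hyperplane has product zero.

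### 3.2 What the two conditions imply

For a stationary law $\nu$, put

$$\Delta_\nu(d,n)=\inf_{c_1,\dots,c_n}\frac1d\,\mathbb E_\nu\min_i|(x_1,\dots,x_d)-c_i|^2 .$$

The *empirical law* of a record is the uniform distribution on the $N$ shifts of its periodic extension. It is stationary, and its $\Delta_\nu$ is (3). The quantity $\sqrt{d\Delta_\nu}$ is the Wasserstein distance from the $d$-dimensional marginal to the set of $n$-point measures. It is therefore continuous in $\nu$.

**Lemma 1.** *Let a stationary law $\nu$ of finite variance satisfy (A) and (B) for all $d,n$, with one constant $C$. Then each finite-dimensional marginal is carried by a set of Hausdorff dimension at most $3C$, and $\nu$ has positive entropy.*

*Proof.* Take $n=2^k$. By (A) and Markov's inequality, the $d$-dimensional marginal has mass $O(n^{-1/(3C)})$ outside a suitable union of $n$ balls of radius $n^{-1/(3C)}$. By the Borel–Cantelli lemma, almost every point lies in these unions for all large $k$. Such points form a set of dimension at most $3C$. Other marginals are projections of these.

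Suppose that $\nu$ has zero entropy. Choose a finite-valued quantizer $\chi$ with $\mathbb E(x_0-\chi(x_0))^2=\varepsilon<1/C$. The entropy $E_d$ of the quantized $d$-block, in bits, is $o(d)$. At most $\lfloor2^{d/C}\rfloor$ words have probability at least $2^{-d/C}$, and the remaining words have total probability at most $CE_d/d$. Using the former as centres gives

$$\Delta_\nu(d,\lfloor2^{d/C}\rfloor)^{1/2}\le\sqrt\varepsilon+2\max|\chi|\,(CE_d/d)^{1/2}.$$

This contradicts (B) for large $d$. ∎

**Lemma 2.** *Suppose a record has $\kappa_m\le C$, where $m\ge2\sqrt C$. Every record within root-mean-square distance $1/m$ of it has $\kappa_m\le4C$.*

*Proof.* The perturbation changes $\sqrt\Delta$ by at most $1/m$. For $n\le m$, the new dispersion is at most $2C^dn^{-1/C}+2m^{-2}\le4C^dn^{-1/C}$. With at most $2^{d/C}$ clusters, it is at least $(C^{-1/2}-1/m)^2\ge1/(4C)$. ∎

## 4. Statistical discrimination

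### 4.1 Non-deterministic data

**Theorem 1.** *Fix a positive integer $C$ and $0<\alpha<1$.*

*(i) For every $K$ there is $m_0=m_0(K,C,\alpha)$ such that*

$$\sup_{X\in\mathcal N(K)}\Pr(\kappa_m\le C)\le\alpha\qquad\text{whenever }N\ge m\ge m_0.$$

*(ii) For every $p$, the same holds for $\kappa^{\rm rank}_m$ over $\mathcal V(p)$, with $m_0=m_0(p,C,\alpha)$.*

The following lemma allows us to condition on a false positive.

**Lemma 3.** *Let the laws of stationary processes $X^j$ converge to $P$. Let $\nu_j$ be the empirical law of $N_j\to\infty$ observations of $X^j$, and let $B_j$ be events of probability at least $\alpha$. Conditionally on $B_j$, a subsequence of $\nu_j$ converges in distribution to a random stationary law $\nu$. Any property of almost every ergodic component of $P$ holds for almost every ergodic component of almost every $\nu$.*

*Proof.* The variables $(X^j_0)^2$ are uniformly integrable. So there is a continuous increasing $w\ge0$ with $w(x)/x^2\to\infty$ and $\sup_j\mathbb Ew(|X^j_0|)<\infty$. The stationary laws satisfying $\int w(|x_0|)\,d\nu\le b$ form a compact set. Markov's inequality gives tightness, and conditioning on $B_j$ costs a factor of at most $1/\alpha$.

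For a bounded continuous $f\ge0$ depending on $d$ consecutive coordinates,

$$\alpha\,\mathbb E\Big[\int f\,d\nu_j\,\Big|\,B_j\Big]\le\mathbb Ef(X^j)+O(d/N_j).$$

In the limit, $\alpha\,\mathbb E\nu\le P$. The difference is a nonnegative stationary measure. By uniqueness of the ergodic decomposition, the same inequality holds between the distributions of the ergodic components. ∎

*Proof of Theorem 1(i).* Otherwise there are processes in $\mathcal N(K)$ and integers $N_j\ge m_j\to\infty$ for which $B_j=\{\kappa_{m_j}\le C\}$ has probability above $\alpha$. The index is translation invariant, so we may assume $\mathbb EF_j=0$. Then $\|F_j\|_2^2\le K$.

By Proposition 1, a subsequence converges to the law $P$ of a process in $\mathcal N(K)$. Let $\nu$ be given by Lemma 3. Conditions (A) and (B) are closed, so almost every $\nu$ satisfies them for all $d,n$.

Put $r=3C+1$. By Lemma 1, every $r$-dimensional marginal of $\nu$ is carried by a Lebesgue-null set. There are countably many such marginals, so the same is true for almost every ergodic component of $\nu$. By Proposition 2(a) and Lemma 3, these components have zero entropy. Hence $\nu$ has zero entropy (A4), contrary to Lemma 1. ∎

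*Proof of Theorem 1(ii).* Suppose again that there is a sequence of counterexamples. Replacing $Z$ by $-Z$ if necessary, we may take $h$ increasing, so that $u_t$ is the normalized rank of $Z_t$. Conditionally on $B_j$, every limit of the empirical laws of $(u_t)$ has uniform one-dimensional marginals and satisfies (A) and (B) for all $d,n$. By Lemma 1 it has positive entropy. We shall show that the entropy is zero.

*Step 1: the increments.* Let $s_{j,\ell}=\|Z_\ell-Z_0\|_2$. Suppose that, for some $\ell$, this vanishes for infinitely many $j$. Along that subsequence $|u_{t+\ell}-u_t|\le\ell/N_j$ for $t\le N_j-\ell$. The limit is then periodic and has zero entropy.

Otherwise define $y^\ell_t=(Z_{t+\ell}-Z_t)/s_{j,\ell}$. This process is generated by an element of $\mathcal P_p$ of norm one, so its sensitivity is at most $p$. By Proposition 1 and a diagonal argument, we may assume that each $y^\ell$ converges to a process of the same kind, with law $P_\ell$. By (A1), $P_\ell(y_0=0)=0$.

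The tightness argument of Lemma 3 applies coordinate by coordinate. We thus obtain a joint conditional limit $\nu$ for $(u,y^1,y^2,\dots)$, and Lemma 3 holds for each $y^\ell$. Fix a typical $\nu$. It lies in the support of the limiting distribution, so it is the limit of the empirical laws of some deterministic sequence of possible records. Fix also $\ell$, and write $y=y^\ell$.

*Step 2: from ranks to increments.* For the $j$th record, interpolation of the order statistics gives a nondecreasing function $g_j$ on $[0,1]$ with

$$y_t=g_j(u_{t+\ell})-g_j(u_t)\qquad(t\le N_j-\ell).$$

Let $O$ be the union of the intervals $(a,b)$ such that

$$\nu\big(\min(u_0,u_\ell)<a,\ \max(u_0,u_\ell)>b\big)>0.$$

For such an interval, $|y_t|\ge g_j(b)-g_j(a)$ at a fraction of times bounded away from zero. The averages of $|y_t|$ are bounded, so $g_j(b)-g_j(a)$ is bounded too. Subtract a constant from $g_j$ on each component of $O$. By Helly's theorem, a subsequence then converges to a function $g$, finite and nondecreasing on each component, at all continuity points of $g$.

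Every point in the support of $(u_0,u_\ell,y_0)$ is a limit of observed triples with $t\le N_j-\ell$. If its first two coordinates differ, the open interval between them lies in $O$. Since $u_0$ and $u_\ell$ are uniform, they almost surely avoid the countably many endpoints of components and discontinuities of $g$. Almost surely, therefore, either $u_0=u_\ell\notin O$, or both lie in one component of $O$ and

$$y_0=g(u_\ell)-g(u_0). \tag{4}$$

Because $y_0\ne0$ almost surely, up to null sets we have

$$A_t:=\{u_t\ne u_{t+\ell}\}=\{u_t\in O\}=\{u_{t+\ell}\in O\}.$$

In particular $A_t=A_{t+\ell}$. Moreover,

$$\sigma^\ell_t:=\operatorname{sign}(u_{t+\ell}-u_t)=\mathbf 1_{A_t}\operatorname{sign}y_t. \tag{5}$$

*Step 3: the signs have zero entropy.* Apply Proposition 2(b) to $P_\ell$, with $r=3C+1$.

In the first case, $y$ has zero entropy under $\nu$. By (5), $\sigma^\ell$ is a function of $y$ and of a periodic process, so it has zero entropy.

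In the second case, $(y_{t_1},\dots,y_{t_r})$ is absolutely continuous under $\nu$ for some times in $\ell\mathbb Z$. The function $g$ is differentiable almost everywhere. Up to a null set, $O$ is therefore a countable union of sets on which $g$ is Lipschitz [Federer, 1969, 3.1.8]. On $A_0$, equation (4) expresses $(y_{t_1},\dots,y_{t_r})$ as a countably piecewise Lipschitz function of a block of $u$. By Lemma 1 this vector lies, on $A_0$, in a set of dimension at most $3C<r$. Absolute continuity forces $\nu(A_0)=0$, so $\sigma^\ell\equiv0$.

*Step 4: the signs determine the ranks.* We use the principle that order relations generate an ergodic process [Antoniouk et al., 2014]. In an ergodic component of $\nu$, let $G$ be the distribution function of $u_0$. By (A4),

$$G(u_0)=\lim_{n\to\infty}\frac1n\#\{1\le\ell\le n:\sigma^\ell_0\le0\}.$$

The value $G(u_0)$ determines $u_0$ almost surely. In almost every component, $u$ is thus a factor of countably many processes of zero entropy. It has zero entropy under $\nu$, which is the required contradiction. ∎

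### 4.2 Nonlinear deterministic data

**Theorem 2.** *Let $X$ be chaotic.*

*(i) There is a constant $C_0$ such that, almost surely for all large $N$, $\kappa_m\le C_0$ for every $m\le\ln N$.*

*(ii) If the distribution function of $X_0$ is Hölder continuous, there is a constant $C_1$ such that, for every $m$, almost surely $\kappa_m^{\rm rank}\le C_1$ for all large $N$.*

*Proof.* *Condition (A).* For some $c,\gamma>0$ and every $k$, the attractor is covered by $k$ sets of diameter at most $ck^{-\gamma}$. Let $L\ge1$ be a Lipschitz constant for $\psi$, and let $\beta$ be the Hölder exponent of $\varphi$. States in one set give delay vectors that differ by $O((L^dk^{-\gamma})^\beta)$ in each coordinate.

If $n\ge2d$, give each of the $d-1$ vectors that wrap around the record its own cluster, and use $k=n-d+1\ge n/2$ for the others. If $n<2d$, use $\Delta\le\max\varphi^2$. In both cases (A) holds with a constant depending only on the system.

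*Condition (B).* Thresholds at a countable dense set of non-atoms of $X_0$ generate the process. So for some non-atom $a$, the binary process $\mathbf 1\{X_t>a\}$ has entropy $\eta>0$ bits.

Let $E_d$ be its $d$-block entropy under the empirical law. By (A5) and concavity of entropy, $E_d\ge d\eta/2$ at $d=\lfloor\ln N\rfloor$, for all large $N$. The empirical law is stationary, so $E_d/d$ is nonincreasing. The inequality therefore holds for all $d\le\ln N$.

Let $H_2$ be the binary entropy function. Choose $0<\varepsilon<1/4$ with $H_2(2\varepsilon)\le\eta/4$, and then $\delta>0$ with $\Pr(|X_0-a|\le\delta)<\varepsilon$. For large $N$ the same bound holds under the empirical law. Take $1/C<\min(\eta/4,\varepsilon\delta^2)$, and suppose that (B) fails for some $d\le\ln N$.

Predict each binary symbol from the corresponding coordinate of the nearest cluster centre. The average error rate is at most $\varepsilon+\Delta/\delta^2<2\varepsilon$. Fano's inequality gives

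$$E_d\le d/C+dH_2(2\varepsilon)<d\eta/2,$$

a contradiction. This proves (i).

For (ii), let $G$ be the distribution function of $X_0$. The process $G(X_t)$ is chaotic, with measurement function $G\circ\varphi$. By (A4), $\max_t|u_t-G(X_t)|\to0$ almost surely. Now apply (i), Lemma 2 and monotonicity in $m$. ∎

The logistic map $x\mapsto4x(1-x)$ with its arcsine law satisfies the hypotheses of both parts.

### 4.3 A test without surrogates

Theorems 1 and 2 give an explicit separation. At depth $m=\lfloor\ln N\rfloor$, the index is almost surely bounded for chaotic data. It tends to infinity in probability, uniformly over $\mathcal N(K)$, for every $K$.

To obtain a prescribed level, put

$$m(C)=\max\{C,\ m_0(K,C,2^{-C}\alpha)\}.$$

Declare the record deterministic if $\kappa_{m(C)}\le C$ for some $C$ with $m(C)\le N$.

**Corollary.** *For every $N$, this test has false-positive probability at most $\alpha$ throughout $\mathcal N(K)$. For every chaotic process, it almost surely rejects the null hypothesis for all large $N$. It still does so after the addition of any disturbance whose root-mean-square size is at most $1/m(4C_0)$.*

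*The corresponding rank test has level $\alpha$ throughout $\mathcal V(p)$. It almost surely rejects, for all large $N$, every chaotic process with a Hölder distribution function.*

*Proof.* Sum the bounds $2^{-C}\alpha$ over $C$. For the power, use Theorem 2 and Lemma 2 with $C=4C_0$, or Theorem 2(ii) with $C=C_1$. ∎

The disturbance may be in-band, may depend on the signal, and need not decrease with $N$.

### 4.4 Limits of discrimination

*a. Length of the record*

**Theorem 3.** *Let $X$ be stationary with $|X_t|\le M$, and let $0<\varepsilon<1$. Put $L=\lceil N/\varepsilon\rceil$ and $b=2+\sqrt{2\ln(L+1)}$. If $K\ge2M^2b^2/\varepsilon$, every test of level $\alpha$ on $\mathcal N(K)$ that uses $N$ observations has power at most $\alpha+2\varepsilon$ against $X$.*

*Proof.* Let $T$ shift $L$ independent standard Gaussian variables cyclically. Let $J$ be the position of the largest one, and let $\gamma$ be its gap to the second largest, whose value is $z$.

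The Gaussian hazard rate at $x$ is at most $1+x_+$, and $\mathbb Ez_+\le\sqrt{2\ln(L+1)}$. Conditioning on $z$ therefore gives $\Pr(\gamma<w)\le wb$ for $w\le1$. Take $w=\varepsilon/b$.

For an $L$-periodic sequence $x$ bounded by $M$, the function

$$F=x_{-J}\min(1,\gamma/w)$$

is continuous and piecewise linear. Its squared gradient is at most $2M^2/w^2$ on $\{\gamma<w\}$ and vanishes elsewhere. Hence $S(F)\le2M^2b^2/\varepsilon\le K$. The generated process is $x_{t-J}\min(1,\gamma/w)$.

Now draw one period of $x$ from the process $X$, independently of the noise. The averaged rejection probability is still at most $\alpha$. Unless $\gamma<w$ or the record crosses the end of the period, the record is an exact segment of $X$ at an independent starting time. These two exceptions have total probability at most $2\varepsilon$. ∎

For fixed $M$ and $\varepsilon$, useful power thus requires $N$ to grow at least exponentially with $K$, whatever statistic is used.

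*b. Smoothness of the transform*

Some smoothness is indispensable. The process

$$X_t=\sin^2\Big(\pi\sum_{i\ge1}2^{-i}\mathbf 1\{\epsilon_{t+i}>0\}\Big)$$

is driven by white noise and is exactly an orbit of the logistic map.

In fact, Theorem 1(i) fails if (2) is replaced by the fractional sensitivity $\sum_p(p+1)^{s-1}\|F-\Pi_pF\|_2^2$, for any $0<s<1$. Choose $s<\beta<\tau<1$. Let $f$ be the staircase function of the symmetric Cantor set of dimension $\beta$, and let $F=f(\Phi(\epsilon_0))$, where $\Phi$ is the Gaussian distribution function.

Let $F'$ be the same function of a Gaussian variable having correlation $e^{-1/p}$ with $\epsilon_0$. The Hermite expansion and the $\beta$-Hölder continuity of $f$ give

$$2(1-e^{-1})\|F-\Pi_pF\|_2^2\le\mathbb E(F-F')^2=O(p^{-\beta}).$$

The fractional sensitivity is therefore finite.

The process is i.i.d. and takes countably many values in $[0,1]$. Their probabilities $\pi_i$ are the gap lengths of the Cantor set, so $A=\sum_i\pi_i^\tau<\infty$. The $n$ most likely words of length $d$ omit mass at most $A^{d/\tau}n^{1-1/\tau}$, which gives (A) for the law of the process. Condition (B) follows as in Section 4.2. Hence, for each $m$, the index is eventually bounded by a constant independent of $m$.

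## 5. Discussion

Rejection by the present test excludes every explanation in $\mathcal N(K)$. This includes contracting nonlinear filters, non-monotone measurement functions, Volterra systems and non-Gaussian moving averages, with no assumption on the spectrum of the driving noise. The rank test is free of scale, and for $p\ge2$ its null hypothesis goes beyond that of amplitude-adjusted surrogates. Neither test requires an estimate of the embedding dimension.

Three limitations remain.

1. The depth $m_0$ comes from a compactness argument, and we have no numerical upper bound for it. The index and its uniform divergence are explicit, but the level-$\alpha$ test is not yet calibrated for a given record length. No claim is made about records as short as those of Nagarajan [2005], and no simulations are reported.
2. Condition (B) needs a lower bound on the optimal k-means cost, which Lloyd's iteration does not supply. An algorithm guaranteed to come within an integer factor of the optimum suffices, since it changes the index by at most that factor.
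3. Theorem 1(i) concerns processes that admit a representation of finite sensitivity. It does not cover every stochastic system with an unstable response to its noise.

An open question is whether the exponential record length in Theorem 3 is also sufficient.

## Appendix

### A. Results used

**A1.** On $\mathcal P_p$, all norms $L^r$ with $2\le r<\infty$ are equivalent, with constants depending only on $p$ and $r$. A nonzero element of $\mathcal P_p$ vanishes with probability zero [Janson, 1997; Carbery & Wright, 2001].

**A2.** Consider vectors of multiple Wiener integrals $I_{p_i}(f_{i,j})$, of fixed orders, whose covariance matrices converge. Suppose that the contractions satisfy $\|f_{i,j}\otimes_af_{i,j}\|\to0$ for $1\le a<p_i$. Then the vectors converge in law to the centred Gaussian vector with the limiting covariance [Nualart & Peccati, 2005; Peccati & Tudor, 2005].

**A3.** Let $F_1,\dots,F_r$ have finite sensitivity. Restrict the Gaussian measure to the event $\det(\langle DF_i,DF_k\rangle)>0$. The image of this restriction under $(F_1,\dots,F_r)$ is absolutely continuous [Bouleau & Hirsch, 1991].

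**A4.** We use the following standard facts of ergodic theory [Cornfeld et al., 1982; Shields, 1996].

- The Gaussian shift is weakly mixing if $R$ has no nonzero finite-dimensional invariant subspace.
- The product of an ergodic system and a weakly mixing system is ergodic.
- The entropy rate of a finite quantization is the average of its rates over the ergodic components.
- Any joining of countably many zero-entropy processes has zero entropy, and so do its factors.
- The empirical distribution function of an ergodic sequence converges uniformly, almost surely.

**A5.** For an ergodic binary process, the empirical entropy of the overlapping blocks of length $d=\lfloor\ln N\rfloor$, divided by $d$, converges almost surely to the entropy rate [Ornstein & Weiss, 1990; Shields, 1996, Section II.3].

### B. Proof of Proposition 1

The decomposition of Gaussian polynomials into nearly Gaussian pieces goes back to Kane [2012] and to De and Servedio [2014]. Herry, Malicet and Poly [2024] proved that polynomials of bounded degree are closed under convergence in law. See also Assaad [2026], and Jones [2026] for a treatment by ultrafilters. We need two further properties: the limit is still driven by an orthogonal shift, and its sensitivity does not increase.

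Fix a free ultrafilter $\mathcal U$. Let $\mathcal L$ be the Hilbert space of $L^2$-bounded sequences $(f_j)$, with inner product $\lim_{\mathcal U}\mathbb Ef_jg_j$, modulo sequences of norm zero. Let $\mathcal L_p$ be the closed subspace represented by sequences with $f_j\in\mathcal P_p$.

By (A1), termwise multiplication is a continuous map $\mathcal L_a\times\mathcal L_b\to\mathcal L_{a+b}$. The shifts $T_j$ induce an orthogonal operator $\mathcal T$ on $\mathcal L$, which preserves products and each $\mathcal L_p$.

For $p\ge1$, let $\mathcal G_p$ consist of the elements of $\mathcal L_p$ that are orthogonal to $\mathcal L_{p-1}$ and to all products $\mathcal L_a\mathcal L_b$ with $a,b\ge1$ and $a+b=p$. These spaces are mutually orthogonal and invariant under $\mathcal T^{\pm1}$.

*Generation.* Give the elements of $\mathcal G_p$ weight $p$. Polynomials in such elements, of weighted degree at most $p$, are dense in $\mathcal L_p$. This follows by induction on $p$ from the definition of $\mathcal G_p$ and the continuity of multiplication.

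*Gaussian limits.* An element of $\mathcal G_p$ is represented by a sequence $I_p(f_j)$ with symmetric kernels. For $a+b=p$, the component of order $p$ of $I_a(g_j)I_b(h_j)$ is $I_p(g_j\otimes h_j)$. Orthogonality to these products gives

$$\lim_{\mathcal U}\langle f_j,g_j\otimes h_j\rangle=0$$

for all bounded sequences $g_j\in H_j^{\otimes a}$ and $h_j\in H_j^{\otimes b}$. Regarded as an operator between these two tensor spaces, $f_j$ therefore has operator norm tending to zero along $\mathcal U$. Since

$$\|f_j\otimes_af_j\|\le\|f_j\|_{\rm op}\|f_j\|,$$

all its contractions tend to zero as well.

By (A2), every finite family from $\bigcup_p\mathcal G_p$ converges along $\mathcal U$ to a centred Gaussian vector. Its covariance is given by the inner product of $\mathcal L$. By (A1), all moments converge too.

*The limiting system.* By (2), $\|F_j-\Pi_pF_j\|_2^2\le K/(p+1)$. The class $[F_j]\in\mathcal L$ is thus the limit of the classes $[\Pi_pF_j]\in\mathcal L_p$. Countably many elements of the spaces $\mathcal G_p$ suffice to approximate all of these by polynomials of the appropriate weighted degrees. Let $H$ be the closed span of those elements and their images under all powers of $\mathcal T$. Put $R=\mathcal T|_H$, and let $W$ and $T$ be as in Section 2.1.

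For $g_1,\dots,g_r\in H\cap\bigcup_p\mathcal G_p$ and a polynomial $Q$, define

$$\Psi\big(Q(g_1,\dots,g_r)\big)=Q\big(W(g_1),\dots,W(g_r)\big).$$

Convergence of moments shows that $\Psi$ is a well-defined isometry, so it extends to the closure of these polynomials. It satisfies $\Psi(\mathcal Tf)=\Psi(f)\circ T$. Put $F=\Psi[F_j]$.

Ordinary degree does not exceed weighted degree, so $\Psi[\Pi_pF_j]\in\mathcal P_p$. Therefore

$$\|F-\Pi_pF\|_2^2\le\lim_{\mathcal U}\|F_j-\Pi_pF_j\|_2^2.$$

Summing over $p\le k$ and letting $k\to\infty$ gives $S(F)\le K$. The same inequality shows that $F\in\mathcal P_p$ when every $F_j\in\mathcal P_p$.

*Convergence.* Approximate $[F_j]$ within $\varepsilon$ by a polynomial $Q(g_1,\dots,g_r)$. Apply the Gaussian limit to the finite family $\mathcal T^tg_i$, $1\le t\le d$. The $d$-blocks of the approximating processes then converge, in law and with second moments, to those generated by $Q(W(g_1),\dots,W(g_r))$. In the limit, the approximation error on each side is at most $\varepsilon\sqrt d$ in Wasserstein distance.

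Letting $\varepsilon\to0$ gives convergence along $\mathcal U$ for every $d$. A diagonal choice gives a convergent subsequence. ∎
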